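\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\iv}{^{-1}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sq}{\mathcal{S}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}

\begin{document}

\title{On the isomorphism classes and Dehn functions of stabilizers in the R. Thompson group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H_U$ be the pointwise stabilizer in the R. Thompson group $F$ of an arbitrary set $U\subseteq(0,1)$. We describe the structure of $H_U$ and give a complete invariant of its isomorphism class. It turns out that two stabilizers are isomorphic as soon as they are abstractly commensurable. We also prove that every nontrivial finitely generated $H_U$ has quadratic Dehn function. The proof applies to every finitely presented closed subgroup of $F$ with finitely many orbits on the dyadic numbers. In particular, all finitely generated maximal subgroups of $F$ have quadratic Dehn function.
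\end{abstract}

\tableofcontents

\section{Introduction}

The R. Thompson group $F$ acts on the unit interval by piecewise linear homeomorphisms, and many of its best known subgroups are defined by this action. The simplest of them are the pointwise stabilizers $H_U$ of sets $U\subseteq(0,1)$. Savchuk \cite{Sav} showed that the stabilizer of a single point is a maximal subgroup of $F$.

For finite $U$ these groups were investigated by Golan and Sapir \cite{GS}. They decomposed $H_U$ as a semidirect product of a power of $[F,F]$ and a free abelian group. They proved that $H_U$ is finitely generated exactly when all points of $U$ are rational, and that it is then undistorted. They also labeled dyadic, other rational, and irrational points by $1$, $2$ and $3$, and showed that two sets with the same sequence of labels have isomorphic stabilizers. This condition is not necessary, and \cite{GS} does not give a criterion for isomorphism. For finite sets of rational points, the analogous problem for the Higman--Thompson groups $V_{n,r}$ was solved by Belk, Hyde and Matucci \cite{BHM}.

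The finiteness results have since been strengthened several times. Baker and Savchuk \cite{BaSa} found a finite presentation of the stabilizer of a rational point, and Farley \cite{Far} proved that $H_U$ has type $F_\infty$ for every finite set of rationals. More is known in the wider class of \emph{closed} subgroups, that is, subgroups $H$ containing every element of $F$ which agrees piecewise with elements of $H$. Finitely generated closed subgroups are undistorted \cite{GPS}. Golan \cite{Go26} determined which of those with finitely many orbits on the dyadic numbers are finitely presented, and deduced that finitely generated maximal subgroups of $F$ have type $F_\infty$. These results do not determine the Dehn functions. The Dehn function of $F$ itself is quadratic by a theorem of Guba \cite{Guba}; see \cite{Mig} for the group $T$ and its relatives. So it is natural to ask the following.

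\begin{Problem}\label{p:1}
Let $U,V\subseteq(0,1)$ be arbitrary sets. Exactly when are $H_U$ and $H_V$ isomorphic? If $H_U$ is finitely generated, what is its Dehn function?
\end{Problem}

We answer both questions. Let $\bar U$ be the closure of $U\cup\{0,1\}$. A \emph{gap} of $U$ is a connected component of $[0,1]\setminus\bar U$. An endpoint of a gap has
\begin{itemize}
\item \emph{type} $1$ if it is dyadic;
\item \emph{type} $2$ if it is rational, not dyadic, and isolated in $\bar U$;
\item \emph{type} $3$ otherwise.
\end{itemize}
Two gaps are \emph{linked} if they share an endpoint of type $2$. A \emph{chain} is a maximal sequence of consecutively linked gaps. The types of the endpoints in a chain, read in order, form a word, the \emph{type of the chain}. Up to reversal this word is one of
\begin{equation}\label{e:types}
12^m1,\quad 12^m3,\quad 32^m3\quad (m\ge0),\qquad 12^{\N},\quad 32^{\N},\quad 2^{\Z}.
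\end{equation}
The \emph{profile} of $U$ is the function which assigns to each word in \eqref{e:types} the number, finite or infinite, of chains of that type. Recall that two groups are \emph{abstractly commensurable} if they have isomorphic subgroups of finite index.

Our results about stabilizers are collected in the next theorem.

\begin{Theorem}\label{t:main}
Let $U$ and $V$ be arbitrary subsets of $(0,1)$.
\begin{enumerate}
\item (Theorem \ref{t:str}) $H_U$ is a direct sum of explicit groups $B_w$, one for each chain of $U$, where $w$ is the type of the chain.
\item (Theorem \ref{t:iso}) $H_U$ and $H_V$ are isomorphic if and only if they are abstractly commensurable, if and only if $U$ and $V$ have the same profile.
\item (Corollary \ref{c:fg}, Theorem \ref{t:HU}) $H_U$ is finitely generated if and only if $U$ has finitely many gaps and no endpoint of a gap has type $3$. In that case $H_U$ is trivial or has quadratic Dehn function.
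\end{enumerate}
\end{Theorem}

For example, the stabilizers of $\{\frac15,\frac13,\frac12\}$ and $\{\frac13,\frac12,\frac23\}$ are not even commensurable, although they have isomorphic derived subgroups and isomorphic abelianizations.

The estimate of the Dehn function is the main part of the paper. We obtain it for a class of diagram groups (Theorem \ref{t:dehn}), which gives a more general statement.

\begin{Theorem}\label{t:closed}
Every finitely presented closed subgroup of $F$ with finitely many orbits on the dyadic numbers has quadratic Dehn function. So does every finitely generated maximal subgroup of $F$.
\end{Theorem}

The proof of Theorem \ref{t:dehn} does not use Guba's theorem, and contains it as the simplest case. The idea is to cut a triangle of size $n$ into $O(k)$ loops of length $O(n/k)$ and some commutators of words with disjoint supports. The implied constants do not depend on $k$, so for large $k$ the recursion closes.

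\begin{Remark}
For finite sets, the direct decomposition of $H_U$ and the sufficiency of equal profiles follow from \cite[Section 4.2]{GS}. What is new in parts 1 and 2 of Theorem \ref{t:main} is the converse, the commensurability statement, and the passage to infinite sets. The conjugation in Lemma \ref{l:chart} is of the kind used in \cite[Section 7]{GS} and \cite{BHM}. For finite sets of rationals, a realization of $H_U$ as a kernel in a direct power of $F$ is sketched in the last section of \cite{Far}.

In Section \ref{s:dehn}, the reduction of loops to triangles is a standard trick of Gromov \cite{Gr}, and subdividing a loop into a fixed number of shorter ones goes back to \cite{Gr,Pap}. Lemma \ref{l:narrow} is a version of Property B from \cite{AGS}. Its proof uses a moving pointer, as in the forest diagrams of \cite{BB}.
\end{Remark}

Some open problems are stated in Section \ref{s:open}.

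\section{Preliminaries on $F$}

\subsection{$F$ as a group of homeomorphisms}

We refer to \cite{CFP} for the facts in this subsection. A number is \emph{dyadic} if it lies in $\Z[\frac12]$. The group $F$ consists of the increasing piecewise linear homeomorphisms of $[0,1]$ with finitely many breakpoints, all dyadic, and with slopes powers of $2$. The map
$$f\mapsto(\log_2f'(0^+),\ \log_2f'(1^-))$$
is a split epimorphism $F\to\Z^2$ with kernel $[F,F]$. The group $[F,F]$ is simple, and its centralizer in $F$ is trivial. Any increasing finite sequence of dyadic numbers in $(0,1)$ can be mapped by $F$ to any other such sequence of the same length.

Call a map $x\mapsto2^jx+d$, with $j\in\Z$ and $d$ dyadic, \emph{dyadic affine}. Such a map fixes $\alpha$ exactly when $d=(1-2^j)\alpha$. So the dyadic affine maps fixing $\alpha$ form a trivial group if $\alpha$ is irrational, and an infinite cyclic group if $\alpha$ is rational. In the second case we denote by $\lambda_\alpha$ the generator with slope less than $1$. Near a non-dyadic point, every element of $F$ is dyadic affine.

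For a finite binary word $u$, let $[u]$ be the interval of numbers with a binary expansion starting with $u$. An element of $F$ has the \emph{pair of branches} $u\to v$ if it maps $[u]$ linearly onto $[v]$.

\subsection{Diagram groups}\label{ss:diag}

We consider semigroup presentations
\begin{equation}\label{e:pres}
\PP=\langle\Sigma\mid q=q_0q_1\ (q\in\Sigma)\rangle,
\end{equation}
where $\Sigma$ is finite and every letter $q$ has exactly one relation, with $q_0,q_1\in\Sigma$.

The vertices of the \emph{Squier complex} $\Sq$ are the nonempty words over $\Sigma$. Its edges are applications of one relation to a word. Its squares say that applications at disjoint places commute. The \emph{diagram group} $D(\PP,p)$ is $\pi_1(\Sq,p)$ \cite{GuSa97}. We compose paths from left to right. A loop is \emph{null} if it is null-homotopic in $\Sq$. If two paths of lengths $a$ and $b$ change disjoint subwords, then their commutator is filled by $ab$ squares.

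A \emph{forest} on a word $y$ consists of a finite binary tree for each letter of $y$. The roots are labeled by the letters of $y$, and the children of a node labeled $q$ are labeled $q_0,q_1$. A \emph{caret} is a node with children. The leaves spell a word $w$, and the forest determines a homotopy class of paths from $y$ to $w$. We write $\Phi\Theta$ for the result of attaching a forest $\Theta$ to the leaves of $\Phi$. The next lemma is the usual calculus of reduced tree-diagrams; see \cite{GuSa97} and \cite[Section 5]{GuSa99}.

\begin{Lemma}\label{l:pair}
Every homotopy class $g$ of paths in $\Sq$ equals $\Phi\Psi\iv$ for two forests $\Phi,\Psi$ with the same leaf word. There is a unique \emph{reduced} pair $(\Phi,\Psi)$ such that every pair representing $g$ has the form $(\Phi\Theta,\Psi\Theta)$. If $g$ contains a path of length $n$, then the reduced pair has at most $n$ carets.
\end{Lemma}

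\subsection{Dehn functions}

The \emph{area} of a loop in a $2$-complex is the least number of $2$-cells needed to contract it. A group has \emph{at most quadratic} Dehn function if it is the fundamental group of a finite $2$-complex in which contractible loops of length $n$ have area $O(n^2)$. A finitely presented group with subquadratic Dehn function is hyperbolic \cite{Ol}. The group $F$ is torsion-free and has no non-abelian free subgroups \cite{BrSq}, so its hyperbolic subgroups are cyclic. Therefore, for a non-cyclic subgroup of $F$, a quadratic upper bound is sharp.

\section{The structure of stabilizers of arbitrary sets}

Let $J=(\alpha,\beta)$ be a gap of $U$. Denote by $F(J)$ the group of increasing homeomorphisms $f$ of $J$ with the following two properties.
\begin{itemize}
\item On every compact subinterval of $J$, $f$ agrees with an element of $F$.
\item Near an endpoint $\gamma$ of type $1$ or $2$, $f$ agrees with a power of $\lambda_\gamma$. Near an endpoint of type $3$, $f$ is the identity.
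\end{itemize}
We call the exponent of that power the \emph{exponent of $f$ at $\gamma$}.

\begin{Lemma}\label{l:restr}
Restriction to the gaps identifies $H_U$ with the subgroup of $\bigoplus_JF(J)$ defined by the condition that the two exponents at each endpoint of type $2$ are equal.
\end{Lemma}

\begin{proof}
Let $h\in H_U$. It fixes $\bar U$ pointwise. The set of points moved by $h$ has finitely many components, so $h$ is nontrivial on only finitely many gaps. Near a non-dyadic endpoint $\gamma$ of a gap, $h$ is a dyadic affine map fixing $\gamma$. If $\gamma$ has type $2$, this gives the equality of exponents. If $\gamma$ has type $3$, then $\gamma$ is irrational or is a limit of other fixed points, so $h$ is the identity near $\gamma$.

Conversely, take an element of the direct sum satisfying the condition, and extend it by the identity on $\bar U$. The result is piecewise dyadic affine with finitely many pieces, and it has no break at endpoints of type $2$ or $3$. So it belongs to $H_U$.
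\end{proof}

\begin{Lemma}\label{l:chart}
There is an isomorphism from $F(J)$ onto the group of those $f\in F$ which have slope $1$ at $0$ if $\alpha$ has type $3$, and slope $1$ at $1$ if $\beta$ has type $3$. It takes exponent $n$ at $\alpha$ (resp. $\beta$) to slope $2^{-n}$ at $0$ (resp. $1$).
\end{Lemma}

\begin{proof}
We construct an increasing homeomorphism $\phi\colon(0,1)\to J$. Choose dyadic $a_0<b_0$ in $J$, and let $\phi$ map $[\frac14,\frac34]$ onto $[a_0,b_0]$ as an element of $F$ does.

Suppose that $\alpha$ has type $1$ or $2$. The number $a_1=\lambda_\alpha(a_0)$ is dyadic. Let $\phi$ map $[\frac18,\frac14]$ onto $[a_1,a_0]$ as an element of $F$ does, and extend it to $(0,\frac14]$ by the rule $\phi(x/2)=\lambda_\alpha(\phi(x))$. If $\alpha$ has type $3$, choose instead any dyadic numbers $a_0>a_1>\cdots$ converging to $\alpha$, and map $[2^{-i-3},2^{-i-2}]$ onto $[a_{i+1},a_i]$ by elements of $F$. Define $\phi$ on $[\frac34,1)$ symmetrically.

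On each compact subinterval, $\phi$ agrees with an element of $F$. It conjugates the germ of $\lambda_\alpha$ to that of $\lambda_0$ unless $\alpha$ has type $3$, and the germ of $\lambda_\beta$ to that of $\lambda_1$ unless $\beta$ has type $3$. Hence conjugation by $\phi$ is the required isomorphism.
\end{proof}

Let $w$ be the type of a chain. Take one copy of $F$ for each pair of adjacent letters of $w$, that is, for each gap of the chain. Let $B_w$ be the subgroup of the direct sum of these copies consisting of the sequences $(f_i)$ such that
\begin{itemize}
\item $f_i'(1^-)=f_{i+1}'(0^+)$ for every two consecutive terms;
\item if $w$ starts with $3$, the first term has slope $1$ at $0$;
\item if $w$ ends with $3$, the last term has slope $1$ at $1$.
\end{itemize}
Reversing the sequence and conjugating each term by $x\mapsto1-x$ shows that reversing $w$ does not change the isomorphism class of $B_w$.

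\begin{Theorem}\label{t:str}
For every $U\subseteq(0,1)$, the group $H_U$ is isomorphic to the direct sum of the groups $B_w$ over all chains of $U$. In particular,
$$H_U\cong\Big(\bigoplus_J[F,F]\Big)\rtimes A,$$
where $J$ runs over the gaps of $U$. Here $A$ is free abelian, with one generator for each endpoint of type $2$ and one for each pair consisting of a gap and its endpoint of type $1$.
\end{Theorem}

\begin{proof}
The first statement combines Lemmas \ref{l:restr} and \ref{l:chart}. For the second, split $F\to\Z^2$ in every coordinate. The equations defining the groups $B_w$ involve only the slopes at $0$ and $1$, and their solutions form the group $A$.
\end{proof}

\section{Isomorphism between stabilizers}

\begin{Theorem}\label{t:iso}
For $U,V\subseteq(0,1)$ the following are equivalent.
\begin{enumerate}
\item $U$ and $V$ have the same profile.
\item $H_U$ and $H_V$ are isomorphic.
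\item $H_U$ and $H_V$ are abstractly commensurable.
\end{enumerate}
\end{Theorem}

\begin{proof}
Theorem \ref{t:str} shows that 1 implies 2, and 2 clearly implies 3. It remains to recover the profile of $U$ from an arbitrary subgroup $G$ of finite index in $H_U$. We view $H_U$ inside $\bigoplus_JF$ as in Theorem \ref{t:str}.

Let $K_J$ be the copy of $[F,F]$ in coordinate $J$, and let $K=\bigoplus_JK_J$. Each $K_J$ is infinite and simple, so $K\le G$. Since $K$ is perfect and $G/K$ is abelian, $K=[G,G]$. The groups $K_J$ are precisely the minimal normal subgroups of $K$. Thus $G$ determines the set of gaps.

The centralizer $Z_J$ of $K_J$ in $G$ consists of the elements with trivial $J$-coordinate. Hence $G/KZ_J$ is the image of $G$ in the abelianization $\Z^2$ of the $J$-th copy of $F$. Its rank $r_J$ does not change on passing to a subgroup of finite index, so $r_J$ is the number of endpoints of $J$ which do not have type $3$.

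In the same way, for $J\ne J'$ the group $G/K(Z_J\cap Z_{J'})$ is the image of $G$ in $\Z^2\times\Z^2$. By the description of $A$, its rank is $r_J+r_{J'}-1$ if $J$ and $J'$ are linked, and $r_J+r_{J'}$ otherwise.

So $G$ determines the graph whose vertices are the gaps, labeled by $r_J$, and whose edges join linked gaps. The components of this graph are the chains. An isolated vertex with label $2$, $1$ or $0$ is a chain of type $11$, $13$ or $33$ respectively. Every other component is a finite path, a ray or a line. At a vertex of degree one, the type of the chain ends in $1$ if the label is $2$, and in $3$ if the label is $1$. This determines the profile.
\end{proof}

\begin{Corollary}\label{c:count}
There are continuum many isomorphism classes of groups $H_U$. The stabilizers of $n$-element sets of rational numbers fall into as many isomorphism classes as there are partitions of $n+1$.
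\end{Corollary}

\begin{proof}
Every function from the list \eqref{e:types} to $\{0,1,\dots,\infty\}$ is a profile. Indeed, place the required chains inside pairwise disjoint closed intervals, and let $U$ be the complement of the union of their gaps. A set of $n$ rationals has $n+1$ gaps, and all its chains have types $12^m1$. The numbers of gaps in the chains form a partition of $n+1$, and every partition occurs.
\end{proof}

\begin{Corollary}\label{c:fg}
$H_U$ is finitely generated if and only if $U$ has finitely many gaps and none of them has an endpoint of type $3$. In that case $H_U$ is trivial or isomorphic to $H_V$ for a finite, possibly empty, set $V$ of rationals.
\end{Corollary}

\begin{proof}
A finitely generated subgroup of $H_U$ acts nontrivially on only finitely many gaps. It also fixes a neighborhood of each endpoint of type $3$. But $H_U$ moves every point of every gap, so the conditions are necessary. If they hold and there is at least one gap, then $U$ has the profile of a finite set $V$ of rationals. Then $H_U\cong H_V$, which is finitely generated by \cite[Section 5]{GS}.
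\end{proof}

\section{Finitely generated subgroups $H_U$ have quadratic Dehn function}\label{s:dehn}

A word \emph{divides} $p$ if it is a subword of a word equal to $p$ in the semigroup defined by $\PP$.

\begin{Theorem}\label{t:dehn}
Let $\PP$ be a presentation of the form \eqref{e:pres} and let $p$ be a word. Suppose that the words dividing $p$ represent only finitely many elements of the semigroup. Then $D(\PP,p)$ is finitely presented and has at most quadratic Dehn function.
\end{Theorem}

Finite presentability in this situation is known; compare \cite[Theorem 9.3]{GuSa06}. We do not use it.

Until the end of the proof, all words are assumed to divide $p$. This class is closed under taking subwords and applying relations. Choose $\ell\ge|p|$ such that every word is equal in the semigroup to a word of length at most $\ell$. The letter $C$ denotes constants depending only on $\PP$ and $p$. Its value may change from line to line.

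\subsection{Narrow paths}

For every word $z$ with $|z|\le\ell+1$, fix a path $\mu(z)$ from $z$ to a word of length at most $\ell$. Let this path be empty if $|z|\le\ell$.

We can shorten any word $u$ by reading it from the left. Define a word $\overline u$ and a path $c(u)$ from $u$ to $\overline u$ by induction, starting with the empty word. For a letter $q$, the path $c(uq)$ applies $c(u)$ to the prefix $u$ and then applies $\mu(\overline uq)$. Reading from the right gives in the same way a word $\underline u$ and a path $c'(u)$ from $u$ to $\underline u$. Both paths have length at most $C|u|$. Both words have length at most $\min(\ell,|u|)$.

\begin{Lemma}\label{l:narrow}
There is a constant $L_0$ with the following property. Every path of length $n$ between words of length at most $3\ell$ is homotopic to a path of length at most $C(n+1)$ through words of length at most $L_0$.
\end{Lemma}

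\begin{proof}
Let $\Phi$ be a forest with $N$ nodes on a word $y$, where $|y|\le3\ell$, and let $w$ be its leaf word. By Lemma \ref{l:pair}, it is enough to represent the class $\Phi\,c(w)$ by a path of length at most $CN$ through words of bounded length.

Visit the nodes of $\Phi$ in \emph{preorder}: the trees from left to right, and in each tree first the root, then the left subtree, then the right subtree. On visiting a caret, apply its relation. At each moment the current word is $os$, where $o$ consists of the leaves already visited and $s$ starts with the next node. The paths $c(o)$ and $c'(s)$ join this word to $\overline o\,\underline s$.

Let $s=qt$, where $q$ is the next node. Undoing the last step of $c'(s)$ leads from $\overline o\,\underline s$ to $\overline o\,q\,\underline t$. If $q$ is a leaf, apply $\mu(\overline oq)$. If $q$ is a caret, apply the relation $q=q_0q_1$, and then the last two steps of $c'(q_0q_1t)$. In both cases we reach the shortened word of the next moment by a path of bounded length in the correct homotopy class. Preceding these $N$ paths by $c'(y)$ gives the required path.
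\end{proof}

Put $L=L_0+2\ell$. A word is \emph{narrow} if its length is at most $L$. A path is \emph{narrow} if all its vertices are.

Now fix an integer $k\ge L$, to be chosen at the end. We write $C_k$ for constants which may also depend on $k$. It is essential that the constants $C$ do not.

Let $Z_R$ be the finite $2$-complex formed by the words of length at most $R$, the edges of $\Sq$ between them, and a disc for each null loop of length at most $R$ in this graph. All paths used in the estimates below pass through words of length at most $C_k$. We take $R$ large in terms of $k$ and measure area in $Z_R$; the constants will not depend on $R$. Let $\delta(t)$ be the supremum of the areas of narrow null loops of length at most $t$. A priori it may be infinite.

\subsection{Moves}

A \emph{divided word} $\bu=u_1|\cdots|u_r$ is a word cut into $r\le50k$ nonempty \emph{blocks}. Its \emph{shadow} is the word $\hat\bu=\overline{u_1}\cdots\overline{u_r}$, which has length at most $C_k$. Applying $c$ to every block gives a path $c(\bu)$ from the word to its shadow.

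Let $\Delta$ be a forest, possibly without carets. Suppose its root word and leaf word are divided as $\bu$ and $\bv$. Then $c(\bu)\iv\Delta\,c(\bv)$ is a homotopy class of paths from $\hat\bu$ to $\hat\bv$. By Lemma \ref{l:narrow} it contains a path
\begin{equation}\label{e:move}
c(\hat\bu)\;b\;c(\hat\bv)\iv,
\end{equation}
where the \emph{middle part} $b$ has length at most $C|\bv|$ and passes through words of length at most $L_0$. Here $|\bv|$ is the number of letters of $\bv$. The other two parts have length at most $C_k$. Fix such a path for each triple $(\bu,\Delta,\bv)$ once and for all. If $\Delta$ has no carets and $\bu=\bv$, take the empty path instead.

If $\bu$ is a run of consecutive blocks in a longer divided word, we can apply \eqref{e:move} inside the shadow of that word. The resulting path, and also its inverse, is called a \emph{move} of \emph{size} $|\bv|$ with \emph{window} $\bu$. A closed sequence of moves is a null loop whenever the corresponding product of forests and their inverses is trivial, because the paths $c(\cdot)$ cancel. Two moves of size at most $Cm$, $m\ge1$, with disjoint windows commute, and their commutator has area at most $C_km^2$.

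\begin{Lemma}\label{l:small}
A null loop made of at most $200k$ moves of total size $s\ge1$ has area at most $\delta(Cs+C_k)+C_ks$.
\end{Lemma}

\begin{proof}
The middle part $b$ of each move is applied between a prefix $x$ and a suffix $x'$, both of length at most $C_k$. Commute $b$ with $c(x)$ and $c(x')$. This uses at most $C_k|b|$ squares, and now $b$ is applied between $\overline x$ and $\overline{x'}$. The new middle part is a narrow path of the same length, and its endpoints have length at most $3\ell$.

The arcs of the loop between consecutive middle parts have length at most $C_k$. By Lemma \ref{l:narrow}, each of them can be replaced, across one disc, by a narrow path of length at most $C_k$. We are left with a narrow null loop of length at most $Cs+C_k$.
\end{proof}

Given $m\ge1$, we write $\gamma\approx\gamma'$ if the loop $\gamma^{-1}\gamma'$ has area at most
\begin{equation}\label{e:approx}
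Ck\,\delta(Cm+C_k)+C_km^2.
\end{equation}
This bound allows for $Ck$ applications of Lemma \ref{l:small} with $s\le Cm$, and for $C_k$ commutations of moves of size at most $Cm$. We will combine only a bounded number of such relations, independent of $k$.

\subsection{Sweeps}

Let $T$ be a forest. Its \emph{points} are the positions between consecutive leaves, together with the two ends of the leaf word. Every node covers an interval of leaves, and so has two endpoints.

A \emph{stage} of $T$ is a set $S$ of carets closed under taking parents. It is a subforest with the same roots, so it has its own leaf word. A point is \emph{visible} in $S$ if it is an endpoint of a leaf of $S$. Given a set $X$ of points, we divide the leaf word of every stage at the visible points of $X$.

We call $X$ \emph{$m$-fine} for $T$ if in every stage every block has at most $2m$ letters. Supersets of $m$-fine sets are $m$-fine. If $T=\Phi\Theta$, then a set which is $m$-fine for $T$ is $m$-fine for $\Theta$. It is also $m$-fine for $\Phi$, where we ignore the points not visible in $\Phi$.

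\begin{Lemma}\label{l:fine}
A forest on a narrow word with at most $km$ nodes has an $m$-fine set of at most $4k$ points which contains the endpoints of all roots.
\end{Lemma}

\begin{proof}
We mark nodes, going up from the leaves. Mark a node if it is a root, or if at least $m$ nodes of its subtree lie neither at nor below a node marked earlier. The \emph{region} of a marked node consists of the nodes for which it is the lowest marked node at or above them. A region has at most $2(m-1)+1$ nodes, and the region of a non-root has at least $m$ nodes. So at most $k+L\le2k$ nodes are marked. Let $X$ be the set of their endpoints.

Consider two adjacent leaves of a stage. If a marked node covers exactly one of them, then their common endpoint is in $X$. So if that point is not in $X$, the two leaves lie in the same region. Thus every block lies in one region.
\end{proof}

A \emph{slicing} of $T$ is a partition of its nodes into at most $k$ successive intervals $I_1,I_2,\dots$ of the preorder, each with at most $m$ nodes. These \emph{slices} may be empty. A slicing of $\Phi\Theta$ restricts to slicings of $\Phi$ and of $\Theta$.

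Let $X$ be $m$-fine, with $|X|\le42k$. Let $S\subseteq S'$ be stages such that $S'\setminus S$ lies in one slice. On the leaves of $S$, the preorder is the left-to-right order. Hence the leaves of $S$ which become carets in $S'$ lie in a subword of length at most $m$. The smallest run of blocks containing them has at most $5m$ letters. With this run as the window, the passage from $S$ to $S'$ is a move of size at most $6m$. It is empty if $S=S'$.

Let $S_i$ be the set of carets in the first $i$ slices. The \emph{sweep} $\sigma(T,X)$ is the product of the moves from $S_0$ to $S_1$, from $S_1$ to $S_2$, and so on. If $X$ contains the endpoints of all roots, then the sweep starts at the root word itself.

In the next three lemmas, all sets of points are $m$-fine and have at most $42k$ elements.

\begin{Lemma}\label{l:slicing}
Any two slicings of $T$ give sweeps which are equivalent under $\approx$.
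\end{Lemma}

\begin{proof}
Each of the two slicings is turned into their common refinement by splitting a slice at most $k$ times. A splitting changes the sweep by a null loop of three moves of size at most $6m$. Apply Lemma \ref{l:small}.
\end{proof}

\begin{Lemma}\label{l:ladder}
Let $X\subseteq X'$, where $X$ contains the endpoints of all roots of $T$. Then $\sigma(T,X)\,\rho\approx\sigma(T,X')$, where the path $\rho$ depends only on the leaf word of $T$ and on $X$ and $X'$.
\end{Lemma}

\begin{proof}
Use the same slicing for both sweeps, and let $\pi_i$ and $\pi_i'$ be their $i$-th moves. For each $X$-block of the stage $S_i$, take the move without carets which cuts it into $X'$-blocks. Let $\rho_i$ be the product of these moves from left to right. Then $\rho_0$ is empty. The last $\rho_i$ is our $\rho$.

We compare $\rho_{i-1}\pi_i'$ with $\pi_i\rho_i$. The window of $\pi_i'$ lies inside the window of $\pi_i$. Outside the latter, $\rho_{i-1}$ and $\rho_i$ consist of the same moves. These commute with all the other moves involved, and so cancel after at most $C_k$ commutations.

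What remains is a null loop formed by $\pi_i$, $\pi_i'$, and the moves of $\rho_{i-1}$ and $\rho_i$ inside the window of $\pi_i$. It has at most $100k$ moves, of total size at most $24m$. So Lemma \ref{l:small} is needed once for each $i$.
\end{proof}

\begin{Lemma}\label{l:grid}
Let $T=\Phi\Theta$ be a forest with a given slicing. There is a set of at most $k$ points such that, for every $X$ containing it,
$$\sigma(T,X)\approx\sigma(\Phi,X)\,\sigma(\Theta,X).$$
\end{Lemma}

\begin{proof}
Let $I_1,\dots,I_k$ be the slices. Let $P$ and $Q$ be the sets of carets of $\Phi$ and of $\Theta$. For $0\le j\le i\le k$ put
$$S_{i,j}=\big(P\cap(I_1\cup\dots\cup I_i)\big)\cup\big(Q\cap(I_1\cup\dots\cup I_j)\big).$$
This is a stage, because a parent precedes its children and the parent of a node of $P$ is in $P$. Join these stages by moves to form a triangular grid. The diagonal $S_{i,i}$ is the sweep of $T$. The other two sides, $S_{i,0}$ and $S_{k,j}$, are sweeps of $\Phi$ and $\Theta$.

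Along the diagonal there are $k$ triangles, with vertices $S_{i-1,i-1}$, $S_{i,i-1}$, $S_{i,i}$. Each is a null loop of three moves of size at most $6m$, so Lemma \ref{l:small} applies to it. We choose the points so that all other cells of the grid are commutations.

For each $j$ with $Q\cap I_j\ne\emptyset$, let $\nu_j$ be the last node of $Q\cap I_j$. Let $\theta_j$ be the leaf of $\Phi$ at or above $\nu_j$, and let $z_j$ be the right endpoint of $\theta_j$. Suppose that $X$ contains all the $z_j$.

Let $j<i$, and consider the square which starts at $S_{i-1,j-1}$. One pair of its sides adds $P\cap I_i$ and the other adds $Q\cap I_j$. If either set is empty, the square is degenerate. Otherwise we have three facts.
\begin{itemize}
\item The point $z_j$ is visible in $S_{i-1,j-1}$, since all proper ancestors of $\theta_j$ belong to $P$ and precede $\nu_j$.
\item Every node of $Q\cap I_j$ lies at or below $\theta_j$ or an earlier leaf of $\Phi$. So it is to the left of $z_j$.
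\item Every node of $P\cap I_i$ follows $\nu_j$ and does not lie at or below $\theta_j$. So it is to the right of $z_j$.
\end{itemize}
Thus the two windows are separated by the division point $z_j$, and the square is the commutator of two moves with disjoint windows. There are fewer than $k^2$ squares. By Lemma \ref{l:slicing}, the choice of slicings of $\Phi$ and $\Theta$ does not matter.
\end{proof}

\subsection{Triangles and loops}

Let $g$ be a homotopy class of paths between narrow words. Suppose that its reduced pair $(\Phi,\Psi)$ has $n_g$ carets, and put $m_g=\lceil(2n_g+L)/k\rceil$. Each of the two forests has at most $km_g$ nodes. By Lemma \ref{l:fine}, there is a set $X_g$ of at most $8k$ points of the common leaf word which is $m_g$-fine for both forests and contains the endpoints of all their roots. Choose slicings with slices of at most $m_g$ nodes, and define the \emph{normal form}
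$$N(g)=\sigma(\Phi,X_g)\,\sigma(\Psi,X_g)\iv.$$
This is a path in the class $g$. It is empty if $g$ is trivial.

\begin{Lemma}\label{l:triangle}
Let $g_{12}$, $g_{23}$ and $g_{13}=g_{12}g_{23}$ be classes of paths between narrow words. Suppose that each of their reduced pairs has at most $n$ carets, where $n\ge1$. Then the loop $N(g_{12})N(g_{23})N(g_{13})\iv$ has area at most
\begin{equation}\label{e:tri}
Ck\,\delta(Cn/k+C_k)+C_kn^2.
\end{equation}
\end{Lemma}

\begin{proof}
Let $(\Phi_{ab},\Psi_{ab})$ be the reduced pair of $g_{ab}$. The forests $\Phi_{12}$ and $\Phi_{13}$ have the same roots. Let $T_1$ be their union and $w$ its leaf word. Extending $\Psi_{12}$ and $\Psi_{13}$ accordingly, we get forests $T_2$ and $T_3$ with leaf word $w$ such that $g_{12}=T_1T_2\iv$ and $g_{13}=T_1T_3\iv$. Then $g_{23}=T_2T_3\iv$. By Lemma \ref{l:pair}, for all $a<b$ there is a forest $\Theta_{ab}$ with
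$$T_a=\Phi_{ab}\Theta_{ab},\qquad T_b=\Psi_{ab}\Theta_{ab}.$$

Since $|w|\le L+2n$, each $T_a$ has at most $2L+4n$ nodes. Put $m=\lceil(2L+4n)/k\rceil$; it is at least as large as each $m_{g_{ab}}$. Fix a slicing of each $T_a$. Let $X$ be the union of the following sets of points of $w$:
\begin{itemize}
\item the three sets $X_{g_{ab}}$, carried to $w$ by the forests $\Theta_{ab}$;
\item the three sets given by Lemma \ref{l:fine} for $T_1,T_2,T_3$;
\item the six sets given by Lemma \ref{l:grid} for the factorizations above.
\end{itemize}
Then $|X|\le24k+12k+6k=42k$, and $X$ is $m$-fine for all the forests involved.

Apply Lemma \ref{l:ladder} to $\Phi_{ab}$ and to $\Psi_{ab}$. They have the same leaf word, so the two paths $\rho$ cancel. Then apply Lemmas \ref{l:slicing} and \ref{l:grid}; the two sweeps of $\Theta_{ab}$ cancel as well. We obtain
$$N(g_{ab})\approx\sigma(\Phi_{ab},X)\,\sigma(\Psi_{ab},X)\iv\approx\sigma(T_a,X)\,\sigma(T_b,X)\iv.$$
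After these three substitutions the loop is freely trivial. Since $m\le Cn/k+1$, the bound \eqref{e:approx} gives \eqref{e:tri}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dehn}]
Let $a\ge1$ be a value of $C$ for which \eqref{e:tri} holds. It does not depend on $k$, so we may choose $k\ge\max(L,64a^3)$. Let $d\ge1$ be a corresponding value of $C_k$. Put $n_0=16akd^2$, and take $R\ge n_0$ large enough for all the preceding estimates. We prove by induction on $n$ that $\delta(n)\le An^2$, where $A=20d$.

For $n\le n_0$, a narrow null loop of length $n$ bounds one disc. Now let $\gamma$ be a narrow null loop of length $n>n_0$. Add stationary steps to make its length $2^j<2n$. Cut it into halves, the halves into halves, and so on. Join the ends of each arc obtained by the normal form of its homotopy class.

The normal form of the whole loop is empty. A single step and its normal form bound one disc, because that normal form has length at most $C_k$. For each $i=1,\dots,j$ there are $2^{j-i}$ triangles. By Lemma \ref{l:pair}, the reduced pairs of their sides have at most $2^i$ carets. So Lemma \ref{l:triangle} gives
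$$\mathrm{Area}(\gamma)\le2^j+\sum_{i=1}^j2^{j-i}\Big(ak\,\delta\big(a2^i/k+d\big)+d\,4^i\Big).$$
Every argument of $\delta$ here is less than $2an/k+d<n$. By induction,
$$\delta(a2^i/k+d)\le A\big(2a^24^i/k^2+2d^2\big).$$
Summing the geometric series, we get
$$\mathrm{Area}(\gamma)\le A\Big(\frac{16a^3}{k}n^2+4akd^2n\Big)+10dn^2\le\frac A4n^2+\frac A4n^2+\frac A2n^2=An^2.$$

It remains to pass to the group. Let $Y$ be the component of $p$ in the graph of narrow words, and let $Z$ be the component of $p$ in $Z_R$. By Lemma \ref{l:narrow}, the map $\pi_1(Y,p)\to D(\PP,p)$ is onto. Join each vertex $z$ of $Z$ to $Y$ by a path $\eta_z$ in $\Sq$, empty if $z\in Y$. For each edge $e$ of $Z$ from $z$ to $z'$, choose a path $r(e)$ in $Y$ homotopic in $\Sq$ to $\eta_z\iv e\,\eta_{z'}$, with $r(e)=e$ if $e$ lies in $Y$.

The map $r$ fixes $Y$ and takes null loops to null loops. Since $Z$ is finite, $r$ multiplies lengths by at most some constant $R'$. Attach a disc to $Y$ along every null loop of length at most $RR'$. Applying $r$ to fillings in $Z$, we see that in the resulting finite complex every null loop of length $n$ has area at most $An^2$. Hence its fundamental group is $D(\PP,p)$, and the theorem follows.
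\end{proof}

\subsection{Stabilizers and other closed subgroups}

Let $H\le F$ be closed. Call two finite binary words $u,v$ \emph{equivalent} if some element of $H$ has the pair of branches $u\to v$. The next lemma is a form of the description of closed subgroups as diagram groups \cite{GPS,Go26}. We include the short proof.

\begin{Lemma}\label{l:closed}
Suppose that a closed subgroup $H$ has finitely many classes of binary words and finitely many orbits on pairs of dyadic numbers in $[0,1]$. Then $H\cong D(\PP,p)$, where $\PP$ and $p$ satisfy the hypotheses of Theorem \ref{t:dehn}.
\end{Lemma}

\begin{proof}
Let $\Sigma$ be the set of classes. For the class $q$ of $u$, let $q_0$ and $q_1$ be the classes of $u0$ and $u1$; they do not depend on the choice of $u$. Let $p$ be the class of the empty word. A forest on $p$ is just a finite binary tree. Since $H$ is closed, two trees have the same leaf word exactly when they form a tree-diagram of an element of $H$. Such a diagram represents the identity only if the trees coincide. Thus $H\cong D(\PP,p)$.

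A subdivision of an interval $[\alpha,\beta]$ into intervals $[u_1],\dots,[u_r]$ gives a word over $\Sigma$. By Lemma \ref{l:pair}, every word dividing $p$ is equal in the semigroup to a word of this kind. Two subdivisions of $[\alpha,\beta]$ have a common refinement, so the value of the word in the semigroup depends only on $(\alpha,\beta)$. An element of $H$ maps a sufficiently fine subdivision to a subdivision with the same word. So this value depends only on the $H$-orbit of $(\alpha,\beta)$, and there are finitely many values.
\end{proof}

\begin{Theorem}\label{t:HU}
If $H_U$ is finitely generated and nontrivial, then its Dehn function is quadratic.
\end{Theorem}

\begin{proof}
By Corollary \ref{c:fg} we may assume that $U$ is a finite set of rationals. The group $H_U$ is closed. It acts on different gaps independently, and transitively on the increasing pairs of dyadic numbers in each gap. So it has finitely many orbits on pairs of dyadic numbers.

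All words $u$ with $[u]$ inside a given gap are equivalent. Every other sufficiently long word is a prefix of a binary expansion of exactly one point $\alpha\in U\cup\{0,1\}$. Let $u$ and $v$ be long prefixes of the same expansion of $\alpha$, followed by the same infinite tail. The linear map $[u]\to[v]$ fixes $\alpha$, and it extends to an element of $F$ supported near $\alpha$ and fixing $U$. So $u$ and $v$ are equivalent. An expansion of a rational number has finitely many tails, so there are finitely many classes.

Now Lemma \ref{l:closed} and Theorem \ref{t:dehn} give the upper bound. It is sharp because $H_U$ is not cyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:closed}]
Let $H$ be closed and finitely presented, with finitely many orbits on the dyadic numbers. We use the following facts from \cite[Section 1 and Theorem A]{Go26}. The group $H$ is a diagram group over its core, with base a single edge $p$. The core is a finite directed $2$-complex. Each of its edges is the top of exactly one positive cell, and the bottom of that cell has length two. Finite presentability of $H$ implies that the core has finitely many homotopy classes of directed paths.

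Thus the core defines a presentation of the form \eqref{e:pres}, with $H\cong D(\PP,p)$. The words dividing $p$ are directed paths in the core, so Theorem \ref{t:dehn} applies. A cyclic subgroup of $F$ has infinitely many orbits on the dyadic numbers, so the bound is sharp.

A finitely generated maximal subgroup of infinite index is closed \cite[Theorem 1.1]{GoMax}. It has finitely many orbits on the dyadic numbers and is of type $F_\infty$ \cite[Theorem C and the discussion preceding it]{Go26}. So it is covered by the first statement. A subgroup of finite index has the same Dehn function as $F$.
\end{proof}

\section{Open problems}\label{s:open}

\subsection{Quasi-isometry classes}

Theorem \ref{t:iso} separates the stabilizers up to commensurability, while by Theorem \ref{t:HU} the Dehn function does not distinguish the nontrivial finitely generated ones.

\begin{Problem}
Can two finite sets of rationals with different profiles have quasi-isometric stabilizers? Is $H_{\{1/3\}}$ quasi-isometric to $H_{\{1/2\}}\cong F\times F$?
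\end{Problem}

\subsection{Other diagram groups}

Our normal form uses the decomposition of a reduced diagram into two forests. Such a decomposition does not exist for general presentations.

\begin{Problem}
Does every diagram group over a finite presentation of a finite semigroup have at most quadratic Dehn function?
\end{Problem}

\subsection{Maximal subgroups}

Golan and Sapir \cite[Section 8]{GS} asked whether the maximal subgroups of $F$ form only countably many isomorphism classes. Infinitely many classes are known \cite{GoMax}. Corollary \ref{c:count} does not settle this question, since $H_U$ is not maximal when $U$ has more than one point.

\end{document}
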